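\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{Relative expander entropy via the nearest point projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernstein and Wang proved that the relative expander entropy exists for every hypersurface lying between two ordered self-expanders with the same asymptotic cone. We give a short, self-contained proof. It rests on the fact that, outside a compact set, the nearest point projection onto an asymptotically conical self-expander does not increase weighted area. The same fact gives a short proof of their estimate for anisotropic weights, and shows that the weights need not be even.
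\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$. A smooth, properly embedded hypersurface $\Sigma\subset\Real^{n+1}$ with unit normal $\bn_\Sigma$ and mean curvature $H_\Sigma=\Div_\Sigma\bn_\Sigma$ is called a \emph{self-expander} when
\begin{equation}\label{ExpanderEqn}
H_\Sigma+\tfrac12\, x\cdot\bn_\Sigma=0,
\end{equation}
that is, when its mean curvature vector equals $\frac12x^\perp$. Let $\cC$ be the cone over a closed embedded $C^2$ hypersurface of $\mathbb{S}^n$. One says that $\Sigma$ is \emph{$C^2$-asymptotic to $\cC$} if $\lambda\Sigma\to\cC$ in $C^2_{loc}(\Real^{n+1}\setminus\set{0})$, with multiplicity one, as $\lambda\to0^+$. For such a self-expander, $\sqrt{t}\,\Sigma$ is a mean curvature flow with initial condition $\cC$.

Equation \eqref{ExpanderEqn} is the Euler--Lagrange equation of the weighted area
$$
E[\Sigma]=\int_\Sigma w\,d\cH^n,\qquad w=e^{|x|^2/4},
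$$
which is infinite on the hypersurfaces of interest. Ilmanen proposed working with differences instead. The \emph{relative expander entropy} of $\Gamma$ with respect to $\Gamma_0$ is
$$
E_{rel}[\Gamma,\Gamma_0]=\lim_{R\to\infty}E_{rel}[\Gamma,\Gamma_0;\bar B_R],
\qquad E_{rel}[\Gamma,\Gamma_0;A]=E[\Gamma\cap A]-E[\Gamma_0\cap A],
$$
provided the limit exists. Ilmanen--Neves--Schulze \cite{INS} used this quantity for planar networks, and Deruelle--Schulze \cite{DS} proved that it is finite for two self-expanders with the same asymptotic cone.

Bernstein--Wang \cite{BW} found that no equation and no regularity at infinity need be imposed on $\Gamma$, so long as it is confined between two self-expanders. By a \emph{smooth domain} we mean an open set, possibly disconnected, that is bounded by a smooth hypersurface and lies locally on one side of it. Let $U_0\subseteq U_1$ be smooth domains whose boundaries $\Gamma_0$ and $\Gamma_1$ are self-expanders $C^2$-asymptotic to $\cC$. Write $\cH(\Gamma_0,\Gamma_1)$ for the set of boundaries of smooth domains $U$ with $U_0\subseteq U\subseteq U_1$. The purpose of this note is to give a simpler proof of the main theorem of \cite{BW}.

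\begin{thm}[{\cite[Theorem 1.1]{BW}}]\label{MainThm}
For every $\Gamma\in\cH(\Gamma_0,\Gamma_1)$, the limit $E_{rel}[\Gamma,\Gamma_0]$ exists in $(-\infty,\infty]$.
\end{thm}

The proof in \cite{BW}, the only one we know of in this generality, has three stages. First, $\Gamma_1$ is written as a graph over $\Gamma_0$ and the height is shown to be $O(|x|^{-n-1}e^{-|x|^2/4})$. This uses the asymptotics in \cite{BWCompact}, an expansion of \eqref{ExpanderEqn} for graphs, a weighted $L^2$ estimate from \cite{Bernstein}, $L^\infty$ and Schauder estimates, and a barrier. (For cones of class $C^5$, \cite[Theorem 2.1]{DS} obtains the same rate from the maximum principle, after estimating the nonlinear terms of the graph equation.) Second, the area of each spherical slice of $U_1\setminus U_0$ is estimated. Third, this estimate is used to control the errors in an approximate calibration argument. Yao \cite{Yao} follows the same plan in hyperbolic space.

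Our proof is built on the sign in a single identity. If $d$ is the signed distance to $\Gamma_0$ and the $\kappa_i$ are the principal curvatures at the nearest point, then
$$
\Delta d+\frac x2\cdot\nabla d=\Big(\frac12-\sum_{i=1}^n\frac{\kappa_i^2}{1+d\kappa_i}\Big)d,
$$
and the factor in parentheses is positive far from the origin. This has two consequences. One is that the maximum principle applies to the distance function itself and gives the decay rate directly. No graph equation, elliptic estimate or curvature bound for $\Gamma_1$ is involved. The other is that the nearest point projection onto $\Gamma_0$ does not increase weighted area. Thus the part of $\Gamma$ lying over a distant region of $\Gamma_0$ has at least the weighted area of that region, \emph{with no error term}. The slice estimate is then unnecessary, and Theorem \ref{MainThm} follows because the projection barely changes $|x|$.

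The projection also simplifies the anisotropic version of the theorem. For $W\subseteq\Real^{n+1}$, let $\mathfrak X(W)$ be the space of functions $\psi$ on $W\times\mathbb{S}^n$, differentiable in the second variable, for which
$$
\Vert\psi\Vert_{\mathfrak X}=\Vert\psi\Vert_{Lip}+\Vert\nabla_{\mathbb{S}^n}\psi\Vert_{Lip}+\sup_{W\times\mathbb{S}^n}(1+|x|)|\nabla_{\mathbb{S}^n}\psi|<\infty.
$$
Here $\Vert\cdot\Vert_{Lip}$ is the supremum norm plus the Lipschitz constant. Using outward normals, put
$$
E_{rel}[\Gamma,\Gamma_0;\psi;A]=\int_{\Gamma\cap A}\psi(x,\bn_\Gamma)\,w\,d\cH^n-\int_{\Gamma_0\cap A}\psi(x,\bn_{\Gamma_0})\,w\,d\cH^n,
$$
and let $E_{rel}[\Gamma,\Gamma_0;\psi]$ denote the limit of $E_{rel}[\Gamma,\Gamma_0;\psi;\bar B_R]$ as $R\to\infty$.

\begin{thm}\label{WeightThm}
There is a constant $L=L(\Gamma_0,\Gamma_1)$ with the following property. If $\Gamma\in\cH(\Gamma_0,\Gamma_1)$ has finite relative entropy and $\psi\in\mathfrak X(\Real^{n+1})$, then $E_{rel}[\Gamma,\Gamma_0;\psi]$ exists and
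$$
|E_{rel}[\Gamma,\Gamma_0;\psi]|\leq L\,(1+|E_{rel}[\Gamma,\Gamma_0]|)\,\Vert\psi\Vert_{\mathfrak X}.
$$
\end{thm}

For even weights, meaning $\psi(x,\bv)=\psi(x,-\bv)$, this is \cite[Theorem 1.3]{BW}. It is proved there by first treating quadratic forms of rank one and two, a step we do not need.

\begin{rem}
Several ingredients come from earlier work.
\begin{enumerate}
\item The vector field $\nabla d$, and the identity above up to $O(d^2)$, appear in \cite[Proposition 3.3]{BW}, where only the size of the right-hand side is used. Expanding $\psi$ about $\nabla d$ and bounding the tilt-excess by the entropy are ideas from \cite[Section 4]{BW}.
\item Our Gaussian barrier is a variant of those in \cite{DS} and \cite{BW}. For the linearized equation, it is remarked in \cite{DS} that sublinear growth is the natural hypothesis for the decay estimate.
\item Area-nonincreasing retractions and their calibrations are classical; see Lawlor \cite{Lawlor}. The way we use the distance function parallels its convexity near a strongly stable minimal submanifold; see Tsai--Wang \cite{TW}. For normal graphs, the entropy has been studied by pulling it back to $\Gamma_0$; compare \cite[Section 3]{DS} and \cite{Chen}.
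\end{enumerate}
None of the results in these papers is used in the proofs below.
\end{rem}

As in \cite{BW}, both theorems are proved for reduced boundaries of Caccioppoli sets and for any obstacle region that is thin at infinity. Theorems \ref{RelEntropyThm} and \ref{WeightRelThm} below contain the quantitative statements \cite[Theorems 3.1 and 4.1]{BW}. We do not revisit the applications given there to minimizers and to mean curvature flow.

\section{Notation and preliminaries}

\subsection{Basic notions}
We write $r=|x|$, and $B_R$ is the open ball of radius $R$ about the origin. Integrals over hypersurfaces are taken with respect to $\cH^n$. The letter $C$ stands for a constant that may change from line to line. It depends only on $\Gamma_0$ and the obstacle region, never on $\Gamma$ or $\psi$.

Let $\sL=\Delta+\frac x2\cdot\nabla$, so that $\Div(w\nabla F)=w\sL F$. If $\Sigma$ is a self-expander and $F$ is a smooth function defined near a point of $\Sigma$, then \eqref{ExpanderEqn} gives
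\begin{equation}\label{RestrictEqn}
\sL_\Sigma F:=\Delta_\Sigma F+\frac x2\cdot\nabla_\Sigma F=\sL F-\nabla^2F(\bn_\Sigma,\bn_\Sigma).
\end{equation}

\subsection{Caccioppoli sets}
Let $U$ be a Caccioppoli set, i.e., a set of locally finite perimeter, with reduced boundary $\Gamma=\partial^*U$ and outward normal $\bn_\Gamma$. The Gauss--Green formula \cite[Chapters 3 and 4]{Giusti} states that $\int_U\Div\bY\,dx=\int_\Gamma\bY\cdot\bn_\Gamma$ for compactly supported $C^1$ vector fields $\bY$. By mollification it holds for compactly supported Lipschitz fields.

Suppose that $W\supseteq\Gamma_0$ is closed and that $U$ agrees with $U_0$ outside $W$. Then $\mathbf 1_U$ is locally constant outside $W$, so $\Gamma\subseteq W$. If $\bY$ is locally Lipschitz on an open set and its support in that set meets $W$ in a compact set, then
\begin{equation}\label{GaussGreenEqn}
\int_\Gamma\bY\cdot\bn_\Gamma-\int_{\Gamma_0}\bY\cdot\bn_{\Gamma_0}=\int_W(\mathbf 1_U-\mathbf 1_{U_0})\Div\bY\,dx.
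\end{equation}
To see this, multiply $\bY$ by a cutoff equal to one near that compact set and subtract the formulas for $U$ and $U_0$.

\subsection{The distance to $\Gamma_0$}
Abbreviate $\bn=\bn_{\Gamma_0}$, and let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of $\nabla_{\Gamma_0}\bn$. There are constants $c\in(0,\frac14)$ and $R_0>1$ such that, for all $p\in\Gamma_0$ with $|p|=s\geq R_0$:
\begin{enumerate}
\item[(a)] the two open balls of radius $2cs$ tangent to $\Gamma_0$ at $p$ miss $\Gamma_0$, and hence $|\kappa_i(p)|\leq(2cs)^{-1}$;
\item[(b)] $|p\cdot\bn(p)|\leq\frac12s$ and $\cH^{n-1}(\Gamma_0\cap\partial B_s)\leq Cs^{n-1}$.
\end{enumerate}
Indeed, these properties are scale invariant, hold for $\cC$ by compactness of its link, and persist under $C^2$-small perturbations. By (b) and the coarea formula, every Borel function $b\geq0$ satisfies
\begin{equation}\label{CoareaEqn}
\int_{\Gamma_0\setminus\bar B_{R_0}}b(r)\leq C\int_{R_0}^\infty b(s)s^{n-1}\,ds.
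\end{equation}

By (a), $(p,t)$ are smooth coordinates on the open set
$$
\cT=\set{x=p+t\bn(p)\colon p\in\Gamma_0,\ |p|>R_0,\ |t|<c|p|}.
$$
Moreover, $\Pi(x)=p$ is the point of $\Gamma_0$ nearest to $x$, and $d(x)=t$ is the signed distance to $\Gamma_0$, negative in $U_0$. The set $\cT$ contains every $x$ with $r\geq2R_0$ and $\dist(x,\Gamma_0)\leq\frac12cr$. On $\cT$ we write $\kappa_i$ for $\kappa_i\circ\Pi$ and set
$$
\bN=\nabla d=\bn\circ\Pi,\qquad\rho=|\Pi|.
$$
Then $|r-\rho|\leq|d|\leq\frac14\rho$ and $|d\kappa_i|\leq\frac12$. The volume element is $\prod_i(1+t\kappa_i)\,dt\,d\cH^n(p)$, and $\nabla\Pi$ has operator norm at most $2$. The Hessian $\nabla^2d$ annihilates $\bN$, and its other eigenvalues are $\kappa_i/(1+d\kappa_i)$. We will increase $R_0$ finitely many times; this only shrinks $\cT$.

\begin{lem}\label{DistanceLem}
On $\cT$,
$$
\sL d=\Big(\frac12-\sum_{i=1}^n\frac{\kappa_i^2}{1+d\kappa_i}\Big)d.
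$$
The factor in parentheses is at least $a=\frac12-C_0r^{-2}$ for some $C_0=C_0(\Gamma_0)$. After increasing $R_0$, one has $a\geq\frac14$ on $\cT$.
\end{lem}

\begin{proof}
By \eqref{ExpanderEqn}, $\frac12x\cdot\bN=\frac12(p\cdot\bn(p)+d)=\frac d2-\sum_i\kappa_i$. Adding $\Delta d=\sum_i\kappa_i/(1+d\kappa_i)$ gives the identity. The bounds follow from (a).
\end{proof}

\subsection{A decay estimate}
Adapting the terminology of \cite{BW}, we call a closed set $W\supseteq\Gamma_0$ \emph{thin at infinity} if
$$
\dist(x,\Gamma_0)=O\big(r^{-n-1}e^{-r^2/4}\big)\quad\text{as $x\to\infty$ in $W$}.
$$

\begin{prop}\label{ThinProp}
The set $W=\overline{U_1}\setminus U_0$ is thin at infinity.
\end{prop}

\begin{proof}
The set $W$ is closed and $\partial W\subseteq\Gamma_0\cup\Gamma_1\subseteq W$. As $\lambda\to0^+$, each $\lambda U_i$ converges to one of the two complementary open cones that are bounded by $\cC$ and lie locally on one side of it. Since $U_0\subseteq U_1$, the two limits coincide. So a compact set disjoint from $\overline{\cC}$ is disjoint from $\lambda W$ for small $\lambda$, and therefore $\dist(x,\Gamma_0)=o(r)$ on $W$. Thus, for $R$ large, $W\setminus B_R\subset\cT$ and $0\leq d=o(r)$ on this set. We now find a subsolution and two supersolutions of $\sL_{\Gamma_1}-a$ on $\Gamma_1\setminus B_R$, increasing $R$ as needed.

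The component of $\bn_{\Gamma_1}$ orthogonal to $\bN$ has length $|\nabla_{\Gamma_1}d|$. Since $\nabla^2d$ annihilates $\bN$ and has norm at most $Cr^{-1}$, \eqref{RestrictEqn} and Lemma \ref{DistanceLem} give
$$
\sL_{\Gamma_1}d\geq ad-Cr^{-1}|\nabla_{\Gamma_1}d|^2.
$$
The last term is absorbed by composing with the convex function $g(t)=2t-1+e^{-t}$. One has $g(0)=0$ and, for $t\geq0$,
$$
1\leq g'\leq2,\qquad tg'-g\geq0,\qquad(tg'-g)+g''=1-te^{-t}\geq\tfrac12.
$$
Evaluating these at $t=d$, and using $a\geq\frac14$ and $|\nabla_{\Gamma_1}d|\leq1$, we get
\begin{equation}\label{SubEqn}
\begin{split}
(\sL_{\Gamma_1}-a)g(d)&\geq a\big(d\,g'(d)-g(d)\big)+\big(g''(d)-2Cr^{-1}\big)|\nabla_{\Gamma_1}d|^2\\
&\geq\big(\tfrac18-2Cr^{-1}\big)|\nabla_{\Gamma_1}d|^2\geq0.
\end{split}
\end{equation}

For a radial function $\varphi$, with $\sigma=(\bn_{\Gamma_1}\cdot\nabla r)^2\in[0,1]$, formula \eqref{RestrictEqn} reads
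$$
\sL_{\Gamma_1}\varphi=(1-\sigma)\varphi''+\Big(\frac{n-1+\sigma}r+\frac r2\Big)\varphi'.
$$
In particular, for large $r$,
\begin{equation}\label{LinearEqn}
\sL_{\Gamma_1}(r+1)\leq\frac r2+\frac nr\leq a\,(r+1).
\end{equation}
Next take $\varphi=r^{-n-1}e^{-r^2/4-1/r}$. Then $\varphi'=-q\varphi$, where $q=\frac r2+\frac{n+1}r-\frac1{r^2}$, and $\varphi''=(q^2-q')\varphi$. For large $r$ we have $\varphi'<0<\varphi''$, so the formula above is largest at $\sigma=0$, and
\begin{equation}\label{GaussianEqn}
\sL_{\Gamma_1}\varphi\leq\Big(q\Big(\frac2r-\frac1{r^2}\Big)-q'\Big)\varphi=\Big(\frac12-\frac1{2r}+O(r^{-2})\Big)\varphi\leq a\varphi.
\end{equation}

Fix $R$, and choose $M>0$ with $g(d)\leq M\varphi$ on $W\cap\partial B_R$. For $\epsilon>0$ consider
$$
F=g(d)-M\varphi-\epsilon(r+1)\quad\text{on }W\setminus B_R.
$$
This function is negative on $\partial B_R$ and, as $d=o(r)$, near infinity. If it is positive somewhere, it therefore attains a positive maximum at a point $x\notin\partial B_R\cup\Gamma_0$. This point is not interior to $W$. Otherwise $\nabla F(x)=0$ would make $\bN(x)$ parallel to $x$, and so $\bn(p)$ parallel to $p=\Pi(x)$, contrary to (b). Hence $x\in\Gamma_1$ and $x$ is a local maximum of $F|_{\Gamma_1}$. By \eqref{SubEqn}--\eqref{GaussianEqn},
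$$
0\geq\sL_{\Gamma_1}F(x)\geq aF(x)>0,
$$
which is absurd. So $F\leq0$, and letting $\epsilon\to0$ gives $d\leq g(d)\leq M\varphi$ on $W\setminus B_R$.
\end{proof}

\section{Relative expander entropy}\label{EntropySec}
From now on $W$ is any set that is thin at infinity, $U$ is a Caccioppoli set that agrees with $U_0$ outside $W$, and $\Gamma=\partial^*U$. By Proposition \ref{ThinProp} this covers every $\Gamma\in\cH(\Gamma_0,\Gamma_1)$. It also covers the thickened regions $\Omega'$ of \cite{BW}, by taking $W=\overline{\Omega'}\cup\Gamma_0$. So Theorem \ref{MainThm} is a special case of the next result.

\begin{thm}\label{RelEntropyThm}
There are constants $R_1$ and $C_1$, depending only on $\Gamma_0$ and $W$, such that
\begin{equation}\label{AlmostMonotoneEqn}
E_{rel}[\Gamma,\Gamma_0;\bar B_S]\geq E_{rel}[\Gamma,\Gamma_0;\bar B_R]-C_1R^{-2}\quad\text{for all }S>R\geq R_1.
\end{equation}
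Consequently $E_{rel}[\Gamma,\Gamma_0]$ exists in $(-\infty,\infty]$ and is bounded below by the right-hand side of \eqref{AlmostMonotoneEqn} for every $R\geq R_1$.
\end{thm}

We first fix the constants. On $W\cap\cT$, thinness gives $|r^2-\rho^2|\leq3r|d|\to0$ at infinity. So, after increasing $R_0$, there is a function $h(s)=Ks^{-n-1}e^{-s^2/4}$, with $K$ constant, such that at each point of $W\cap\cT$
\begin{equation}\label{WidthEqn}
|r^2-\rho^2|\leq1\quad\text{and}\quad|d|<h(s)\ \text{ whenever }\min\set{r,\rho}\leq s\leq\max\set{r,\rho}.
\end{equation}
Increase $R_0$ once more so that $h(s)\leq s^{-1}<cs$ for $s\geq R_0$. Then $\Pi\colon W\cap\cT\to\Gamma_0\setminus\bar B_{R_0}$ is a proper map. The set $W\setminus\cT$ is bounded, and we fix $R_1>R_0+1$ so that it lies in $B_{R_1}$. Outside $\cT$ we extend $\rho$, and all functions of the form $f\circ\Pi$, by zero.

The main point is that $\Pi$ does not increase weighted area. Define
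$$
\theta(p+t\bn(p))=\exp\Big(-\int_0^t(\sL d)(p+\tau\bn(p))\,d\tau\Big).
$$
By Lemma \ref{DistanceLem}, $\sL d$ has the sign of $d$, so $0<\theta\leq1$ on $\cT$. Hence
$$
\mu=(1-\theta\,\bN\cdot\bn_\Gamma)\,w\,\cH^n\lfloor(\Gamma\cap\cT)
$$
is a nonnegative measure.

\begin{prop}\label{ProjectionProp}
If $f$ is a bounded Borel function with compact support in $\Gamma_0\setminus\bar B_{R_0}$, then
\begin{equation}\label{ProjectionEqn}
\int_\Gamma(f\circ\Pi)\,w-\int_{\Gamma_0}f\,w=\int(f\circ\Pi)\,d\mu.
\end{equation}
In particular, if $A=\set{\rho\in I}$ for a Borel set $I$ with compact closure in $(R_0,\infty)$, then
$$
E[\Gamma\cap A]=E[\Gamma_0\cap A]+\mu(A)\geq E[\Gamma_0\cap A].
$$
\end{prop}

\begin{proof}
Since $\Pi$ is proper on $W\cap\cT$, each term in \eqref{ProjectionEqn} is the integral of $f$ against a Radon measure. So we may assume $f$ is smooth. Let $\bY=(f\circ\Pi)\,\theta w\bN$. As $f\circ\Pi$ is constant in the direction $\bN$,
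$$
\Div\bY=(f\circ\Pi)\,w\,(\bN\cdot\nabla\theta+\theta\sL d)=0.
$$
On $\Gamma_0$ we have $\bY\cdot\bn=fw$. Thus \eqref{GaussGreenEqn} gives $\int_\Gamma(f\circ\Pi)\,\theta\,(\bN\cdot\bn_\Gamma)\,w=\int_{\Gamma_0}fw$, which is \eqref{ProjectionEqn}.
\end{proof}

It remains to compare the ball $\bar B_R$ with the set $\set{\rho\leq R}$.

\begin{lem}\label{CollarLem}
For $R\geq R_1$, let $J_R=\set{|\rho-R|<h(R)}$. The sets $W\cap\bar B_R$ and $W\cap\set{\rho\leq R}$ agree outside $J_R$, and $E[\Gamma_0\cap J_R]\leq CR^{-2}$.
\end{lem}

\begin{proof}
Both sets contain $W\setminus\cT$. If a point of $W\cap\cT$ lies in exactly one of them, then $R$ is between $r$ and $\rho$. In that case $|\rho-R|\leq|\rho-r|\leq|d|<h(R)$ by \eqref{WidthEqn}. Finally, \eqref{CoareaEqn} and $h(R)\leq R^{-1}$ give
$$
E[\Gamma_0\cap J_R]\leq Ch(R)R^{n-1}e^{R^2/4}\leq CR^{-2}.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{RelEntropyThm}]
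Let $A=\set{R<\rho\leq S}\setminus(J_R\cup J_S)$. By Lemma \ref{CollarLem}, $\Gamma\cap A\subseteq\bar B_S\setminus\bar B_R$. Using Proposition \ref{ProjectionProp} and then Lemma \ref{CollarLem} again,
$$
E[\Gamma\cap(\bar B_S\setminus\bar B_R)]\geq E[\Gamma\cap A]\geq E[\Gamma_0\cap A]\geq E[\Gamma_0\cap(\bar B_S\setminus\bar B_R)]-CR^{-2}.
$$
This is \eqref{AlmostMonotoneEqn}. Taking the lower limit in $S$ and then the upper limit in $R$ shows that the limit exists. Letting $S\to\infty$ with $R$ fixed gives the lower bound, which is finite.
\end{proof}

\section{Weighted relative entropy}
We keep the setting of Section \ref{EntropySec}. The following result contains Theorem \ref{WeightThm}.

\begin{thm}\label{WeightRelThm}
Suppose $E_{rel}[\Gamma,\Gamma_0]<\infty$. Then $E_{rel}[\Gamma,\Gamma_0;\psi;\bar B_R]$ converges as $R\to\infty$, uniformly for $\psi$ in bounded subsets of $\mathfrak X(W)$. For some $C_2=C_2(\Gamma_0,W)$, the limit satisfies
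$$
|E_{rel}[\Gamma,\Gamma_0;\psi]|\leq C_2\,(1+|E_{rel}[\Gamma,\Gamma_0]|)\,\Vert\psi\Vert_{\mathfrak X}.
$$
\end{thm}

By linearity we may assume $\Vert\psi\Vert_{\mathfrak X}\leq1$. We abbreviate $D(A)=E_{rel}[\Gamma,\Gamma_0;\psi;A]$ and first show that $\mu$ controls $D$ near infinity.

\begin{prop}\label{TailProp}
If $A=\set{R<\rho\leq S}$ with $S>R\geq R_1$, then $|D(A)|\leq C\mu(A)+CR^{-1}$.
\end{prop}

\begin{proof}
For $p\in\Gamma_0\setminus\bar B_{R_0}$, let $f(p)=\psi(p,\bn(p))$ and $\bZ(p)=\nabla_{\mathbb{S}^n}\psi(p,\bn(p))$. Then $\bZ$ is locally Lipschitz and
$$
|f|\leq1,\qquad\bZ\cdot\bn=0,\qquad|\bZ(p)|\leq|p|^{-1},\qquad|\nabla_{\Gamma_0}\bZ|\leq C\ \text{ a.e.}
$$
Integrating $\nabla_{\mathbb{S}^n}\psi(p,\cdot)-\bZ(p)$ along a shortest arc from $\bn(p)$ to $\bv\in\mathbb{S}^n$ gives
$$
|\psi(p,\bv)-f(p)-\bZ(p)\cdot\bv|\leq C|\bv-\bn(p)|^2.
$$
On $\Gamma\cap\cT$ we have $|x-\Pi(x)|<h(\rho)$. Considering the two possible signs of $\bN\cdot\bn_\Gamma$, we also have
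$$
|\bn_\Gamma-\bN|^2=2(1-\bN\cdot\bn_\Gamma)\leq4(1-\theta\,\bN\cdot\bn_\Gamma).
$$
Therefore
$$
|\psi(x,\bn_\Gamma)-f\circ\Pi-(\bZ\circ\Pi)\cdot\bn_\Gamma|\leq h(\rho)+C(1-\theta\,\bN\cdot\bn_\Gamma).
$$
Multiply by $w$ and integrate over $\Gamma\cap A$. Applying \eqref{ProjectionEqn} to $f\mathbf 1_A$ and to $h(r)\mathbf 1_A$, both of which are bounded by one, yields
\begin{equation}\label{TaylorEqn}
|D(A)|\leq C\mu(A)+\int_{\Gamma_0\cap A}h(r)\,w+\Big|\int_{\Gamma\cap A}(\bZ\circ\Pi)\cdot\bn_\Gamma\,w\Big|.
\end{equation}
By \eqref{CoareaEqn}, the middle term is at most $C\int_R^\infty s^{-2}\,ds=CR^{-1}$.

To bound the last term, take a small $\delta>0$. Let $\eta$ be the continuous function that vanishes outside $(R,S+\delta)$, equals one on $[R+\delta,S]$, and is linear on the two remaining intervals. The field $\bY=\eta(\rho)\,w\,\bZ\circ\Pi$ is tangent to $\Gamma_0$. Since $\nabla w=\frac12wx$, the bounds on $\bZ$ and $\nabla\Pi$ give $|\Div\bY|\leq Cb(\rho)w$ a.e., where $b=\eta+|\eta'|$. Now use \eqref{GaussGreenEqn}, integrate in the coordinates $(p,t)$ using \eqref{WidthEqn}, and apply \eqref{CoareaEqn}:
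$$
\Big|\int_\Gamma\bY\cdot\bn_\Gamma\Big|\leq C\int_Wb(\rho)\,w\,dx\leq C\int_{\Gamma_0}b(r)h(r)\,w\leq C\int_R^\infty b(s)s^{-2}\,ds\leq CR^{-1}.
$$
The final step uses $\eta\leq1$ and $\int|\eta'|=2$. As $\delta\to0$, $\eta(\rho)\to\mathbf 1_A$ pointwise. By dominated convergence, the last term of \eqref{TaylorEqn} is at most $CR^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WeightRelThm}]
Let $A_0=\set{\rho\leq R_1}$ and, for $S>R_1+1$, let $A_S=\set{R_1<\rho\leq S-h(S)}$. By Lemma \ref{CollarLem} and Proposition \ref{ProjectionProp},
\begin{align*}
E[\Gamma\cap\bar B_S]&\geq E[\Gamma\cap A_0]+E[\Gamma_0\cap A_S]+\mu(A_S),\\
E[\Gamma_0\cap\bar B_S]&\leq E[\Gamma_0\cap A_0]+E[\Gamma_0\cap A_S]+CS^{-2}.
\end{align*}
Subtracting and letting $S\to\infty$ gives
\begin{equation}\label{MassEqn}
E[\Gamma\cap A_0]+\mu(\set{\rho>R_1})\leq E_{rel}[\Gamma,\Gamma_0]+C<\infty.
\end{equation}
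In particular, $\mu(\set{\rho>R})\to0$ as $R\to\infty$. By Proposition \ref{TailProp} and the Cauchy criterion, $D(\set{\rho\leq R})$ converges as $R\to\infty$, uniformly in $\psi$. The absolute value of the limit is at most
$$
E[\Gamma\cap A_0]+E[\Gamma_0\cap A_0]+C\mu(\set{\rho>R_1})+C,
$$
and by \eqref{MassEqn} this is at most $C_2(1+|E_{rel}[\Gamma,\Gamma_0]|)$. Finally, $\bar B_R$ and $\set{\rho\leq R}$ meet $\Gamma_0$ in the same set, so Lemma \ref{CollarLem} and Proposition \ref{ProjectionProp} give
$$
|D(\bar B_R)-D(\set{\rho\leq R})|\leq E[\Gamma\cap J_R]\leq CR^{-2}+\mu(J_R)\to0.
$$
Hence $D(\bar B_R)$ converges uniformly to the same limit.
\end{proof}

\end{document}
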